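# How many invariants separate point clouds?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multisets of $n$ points in $d$-space can be separated by $2nd+1$ multisymmetric polynomials, while a dimension count shows that $nd$ invariants are needed. We show that the upper bound is asymptotically sharp, even for arbitrary continuous invariants: if $n\to\infty$ and $\log n=o(d)$, then $(2-o(1))nd$ are necessary. The same holds for the latent dimension of universal Deep Sets models. For $n\ge7$ points in $\mathbb R^3$, the least number of continuous separating invariants lies between $4n-1$ and $5n-2$. Over any algebraically closed field, at least $2nd-n-d+1$ polynomial invariants are needed. The main tool is a Borsuk–Ulam theorem in Morava $E$-theory.

## 1. Introduction

Let $X_{n,d}=(\mathbb R^d)^n/S_n$ be the space of multisets of $n$ points in $\mathbb R^d$. We study three numbers.

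* $\gamma_K(n,d)$ is the least size of a set of multisymmetric polynomials separating the $S_n$-orbits on $(K^d)^n$, where $K$ is a field.
* $\operatorname{emb}(n,d)$ is the least $N$ for which there is a continuous injection $X_{n,d}\to\mathbb R^N$. Clearly $\operatorname{emb}\le\gamma_{\mathbb R}$.
* $\operatorname{lat}(n,d)$ is the least $N$ for which the *Deep Sets* functions $\rho(\sum_i\phi(a_i))$ are dense in the continuous symmetric functions on $([0,1]^d)^n$. Here $\phi:[0,1]^d\to\mathbb R^N$ and $\rho:\mathbb R^N\to\mathbb R$ range over all continuous maps.

### Previous results

Lopatin and Reimers [LR] constructed separating sets of multisymmetric polynomials, including inclusion-minimal ones for $n\le4$. For $K$ real or algebraically closed, generic projection gives $\gamma_K(n,d)\le2nd+1$; see [DJ, DG]. When $n$ is invertible in $K$, splitting off the centre of mass improves this to $(2n-1)d+1$.

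For algebraically closed $K$ and $n\geq 2$, the general theorem of Dufresne and Jeffries [DJ] gives $\gamma_K(n,d)\ge(n+1)d-1$. They also proved $\gamma_K(3,d)\ge5d-2$.

Invariance of domain gives $\operatorname{emb}(n,d)\ge nd$, with equality for $d=1,2$. This is the lower bound used in recent work [K, SNS], and Kubo [K] lists the minimal number as an open question. Since $X_{2,d}\cong\mathbb R^d\times\operatorname{cone}(\mathbb{RP}^{d-1})$, the case $n=2$ is tied to the classical embedding and immersion problems for projective spaces [Da].

Wagstaff et al. [W] proved $\operatorname{lat}(n,1)=n$. For general $d$, the bounds
$$(n-1)d\le\operatorname{lat}(n,d)\le2nd+1$$
are due to Syed, Nambiar and Siegel [SNS] and to Dym and Gortler [DG], respectively.

Each of the three problems therefore had a gap of a factor of two.

### New results

**Theorem 1.** *Suppose $n\to\infty$ and $d/\log n\to\infty$. Then each of*
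$$\operatorname{emb}(n,d),\qquad \operatorname{lat}(n,d),\qquad \gamma_K(n,d)\quad(K=\mathbb R\text{ or }K\text{ algebraically closed})$$
*equals $(2-o(1))\,nd$.*

Our topological lower bounds apply to a smaller quantity. Put
$$\widetilde X_{n,d}=\{(a,b)\in X_{n,d}^2:a\ne b\}.$$
Let $\operatorname{sep}(n,d)$ be the least $N$ such that, for every compact $Z\subset\widetilde X_{n,d}$, some continuous $f:X_{n,d}\to\mathbb R^N$ has $f(a)\ne f(b)$ for all $(a,b)\in Z$. Adjoining a fixed point to each multiset shows that $\operatorname{sep}$ is nondecreasing in $n$. We have
$$\operatorname{emb}(n,d)\ge\operatorname{sep}(n,d),\qquad \operatorname{lat}(n+1,d)\ge\operatorname{sep}(n,d).\tag{1}$$
The first inequality is immediate, and the second is proved in Section 8.

Write $\alpha(n)$ for the number of ones in the binary expansion of $n$. Logarithms are to base two.

**Theorem 2.**

1. *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $n,d$,*
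$$\operatorname{sep}(n,d)\ge(2-\varepsilon)nd-C_\varepsilon(d+n\log n).$$
2. *If $n\ge2$ is a power of two, then $\operatorname{sep}(n,d)$ and $\operatorname{emb}(n,d)$ both equal $(2n-1)d+O(n\log^3(nd))$, with an absolute implied constant.*
3. *For every fixed $n$ and $d\ge2$, we have $\operatorname{sep}(n,d)\ge(2n-\alpha(n))d-O_n(\log d)$.*

The next theorem covers small $d$ and arbitrarily large $n$.

**Theorem 3.** *Let $d\ge3$, and let $\bar d$ be the least power of two with $\bar d\ge d$. Then*
$$\operatorname{sep}(n,d)\ge\begin{cases}\bar d\,n-(\bar d-d-1)\alpha(n)-1&\text{if }d<\bar d,\\[2pt] \tfrac32dn-(d-1)\alpha(n)&\text{if }d=\bar d.\end{cases}$$
*If $(n-2)(d-2)\ge5$, then $\operatorname{emb}(n,d)\le2nd-n-d+1$.*

In particular,
$$4n-1\le\operatorname{emb}(n,3)\le5n-2\qquad(n\ge7).$$
For fixed $d=2^j+1\ge3$ and $n\to\infty$, the number of invariants needed per point lies between $2d-2-o(1)$ and $2d-1$.

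**Theorem 4.** *For every algebraically closed field $K$ and all $n,d$,*
$$\gamma_K(n,d)\ge2nd-n-d+1.$$

Theorem 1 follows from Theorems 2(1) and 4, the inequalities (1), and the known upper bounds. We do not determine these numbers exactly, nor the asymptotic value of $\operatorname{emb}(n,d)/n$ for fixed $d\ge3$.

### Method

A separating map produces an equivariant map out of a product of spheres, and hence a divisibility relation among Euler classes. In mod 2 cohomology, the obstruction to that relation involves binomial coefficients that are often even. We work instead in Drinfeld's ring of level structures, where $2$ is itself a product of Euler classes. An even coefficient then costs a number of dimensions controlled by its $2$-adic valuation. An explicit polynomial identity keeps that valuation small.

Trading powers of two for dimensions goes back to the nonimmersion theorems of Astey [A] and Davis [Da]. Our configurations are a variant of the epicycle configurations in [BCCLZ], and flags of characters are used as in [C]. Theorem 4 extends the computation for $S_3$ in [DJ].

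## 2. A Borsuk–Ulam theorem

Let $G=(\mathbb Z/2)^h$, and let $\chi_0,\dots,\chi_{h-1}$ be a basis of its character group $\widehat G$. We use two standard facts.

**Morava $E$-theory** [HKR]. Put $\mathbb F=\overline{\mathbb F}_2$. There is an even, $2$-periodic, complex-oriented cohomology theory $E$ with $E^0=W(\mathbb F)[[u_1,\dots,u_{h-1}]]$. Its formal group law $F$ is the universal deformation of a law of height $h$ over $\mathbb F$. We place Euler classes in degree zero.

Let $x_\chi$ be the Euler class of the complex character $\chi$, and put $x_i=x_{\chi_i}$. Then $x_{\chi\psi}=x_\chi+_Fx_\psi$, $E^1(BG)=0$, and
$$\mathcal R:=E^0(BG)=E^0[[x_0,\dots,x_{h-1}]]/([2](x_0),\dots,[2](x_{h-1})).$$

**Drinfeld's ring** ([Dr, Proposition 4.3 and its proof]; see also [St]). Put $T_i=\langle\chi_0,\dots,\chi_{i-1}\rangle$ and $D_0=E^0$. Inductively, there is a factorization
$$[2](X)=\varphi_i(X)\prod_{\psi\in T_i}(X-x_\psi)\quad\text{in }D_i[[X]],\tag{2}$$
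and for $i<h$ one sets $D_{i+1}=D_i[[x_i]]/(\varphi_i(x_i))$. The ring $D=D_h$ is a quotient of $\mathcal R$. It is a complete regular local ring with regular system of parameters $x_0,\dots,x_{h-1}$, and $\varphi_h$ is a unit.

Thus $\operatorname{gr}D=\mathbb F[x_0,\dots,x_{h-1}]$. For $\chi=\prod_{i\in I}\chi_i\ne1$, the initial form of $x_\chi$ is $\sum_{i\in I}x_i$.

For a subgroup $U\le\widehat G$, put
$$\operatorname{Nm}_U(\chi)=\prod_{\psi\in U}x_{\chi\psi},\qquad\text{and let}\qquad\delta=\prod_{\chi\ne1}x_\chi.$$

**Lemma 5.**

1. *In $D$, the element $2$ is a unit multiple of $\delta$.*
2. *In $\mathcal R$, the element $\delta$ annihilates $\ker(\mathcal R\to D)$.*
3. *For all $U,\chi,\chi'$ there is a unit $\beta\in D$ with $\operatorname{Nm}_U(\chi\chi')=\operatorname{Nm}_U(\chi)+\beta\operatorname{Nm}_U(\chi')$.*

*Proof.* For (1), compare the coefficients of $X$ in equation (2) with $i=h$.

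For (2), the kernel is generated by lifts $f_i\in\mathcal R$ of the elements $\varphi_i(x_i)$, $0\le i<h$. Put $\delta_i=\operatorname{Nm}_{T_i}(\chi_i)$. Since $x_\psi$ is its own formal inverse, $x_i-x_\psi$ is a unit multiple of $x_{\chi_i\psi}$. Equation (2) therefore gives $\delta_if_i\in(f_0,\dots,f_{i-1})$. By induction $\delta_0\cdots\delta_if_i=0$, and $\delta=\delta_0\cdots\delta_{h-1}$.

For (3), let $g(X)=\prod_{\psi\in U}(X+_Fx_\psi)$. The series $g(X+_FY)-g(X)$ vanishes at the distinct points $Y=x_\psi$, $\psi\in U$. As $D[[X]]$ is a domain, this series is divisible by $\prod_\psi(Y-x_\psi)$, which is a unit multiple of $g(Y)$. Hence
$$g(X+_FY)=g(X)+\beta(X,Y)g(Y).$$
Setting $X=0$ gives $\beta(0,Y)=1$, so $\beta$ is a unit. Substitute $X=x_\chi$ and $Y=x_{\chi'}$. ∎

**Proposition 6.** *Let $W_1,\dots,W_h$ be unitary representations of $G$ whose Euler classes form a system of parameters in $D$, and let $W$ be a complex representation. If there is an equivariant map $\prod_iS(W_i)\to W\setminus\{0\}$, then*
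$$2^he(W)\in(e(W_1),\dots,e(W_h))\quad\text{in }D.$$

*Proof.* Put $Y=\prod_iS(W_i)$, and write $E_G^*$ for Borel cohomology. Smash together the cofibre sequences $S(W_i)_+\to S^0\to S^{W_i}$. This gives a finite stable filtration of $Y_+$ with layers
$$\bigvee_{|I|=p}\Sigma^{-p}S^{\oplus_{i\in I}W_i},\qquad0\le p\le h.$$
By the Thom isomorphism, the resulting spectral sequence for $E_G^*(Y)$ starts with the Koszul complex of $e(W_1),\dots,e(W_h)$ over $E^*(BG)$. Its second page consists of the Koszul homology modules $H_p$, and its edge map $H_0\to E_G^*(Y)$ is the natural one. The kernel of this map is built from the images of the higher differentials. So it has a filtration whose successive quotients are subquotients of $H_2,\dots,H_h$.

By Lemma 5(2), multiplication by $\delta$ on $\mathcal R$ factors $\mathcal R$-linearly through $D$. The $e(W_i)$ form a regular sequence in $D$, so their higher Koszul homology over $D$ vanishes. Thus $\delta H_p=0$ for $p>0$, and $\delta^h$ annihilates the kernel of the edge map.

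The given map is a nowhere vanishing section, so $e(W)$ lies in that kernel. Hence $\delta^he(W)\in(e(W_1),\dots,e(W_h))$ in $\mathcal R$. Pass to $D$ and apply Lemma 5(1). ∎

## 3. Isolating a pole

This section is elementary. Fix integers $\mu\ge B\ge1$, and put
$$A=\mathbb Z[Y_1,\dots,Y_k]/(Y_1^\mu,\dots,Y_k^\mu).$$
Consider polynomials $\Theta\in A[u]$ that are congruent to a power of $u$ modulo the $Y_i$. They are invertible in $A[u^{\pm1}]$. For $a\in A$ and integers $P$ and $R\ge1$, write
$$\Theta\rightsquigarrow(a,P,R)$$
if some $Q\in A[u]$ satisfies
$$Q/\Theta\in u^{-P}\bigl(a+u^RA[u]\bigr).$$

Three rules are immediate.

* We have $u^\mu\rightsquigarrow(1,\mu,R)$ for every $R$.
* The number $P$ may be decreased, by multiplying $Q$ by a power of $u$.
* If $\Theta\rightsquigarrow(a,P,R)$ and $\Theta'\rightsquigarrow(a',P',R)$, then $\Theta\Theta'\rightsquigarrow(aa',P+P',R)$.

**Lemma 7.** *Let $Y$ be one of the $Y_i$, and put $\theta=u(u-Y)$.*

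1. *If $\Theta\rightsquigarrow(a,P,R)$, then $\Theta\circ\theta\rightsquigarrow(aY^{\mu-B},\,2P-B,\,R)$.*
2. *If $\Theta\rightsquigarrow(a,P,R+B)$ and $R+B\le\mu\le P$, then*
$$\Theta\circ\theta\rightsquigarrow(c\,aY^{\mu-B},\ 2P+\mu-2B-R,\ R)$$
*for a nonzero integer $c$ with $v_2(c)\le\log(P+\mu)$.*

*Proof.* (1) Substitution gives $Q(\theta)/\Theta(\theta)\in\theta^{-P}(a+u^RA[u])$. The element
$$Q_1=Y^{\mu-B}u^B(1-Y/u)^P$$
lies in $A[u]$, because $Y^\mu=0$. It satisfies $Q_1\theta^{-P}=Y^{\mu-B}u^{B-2P}$. Multiplying by $Q_1$ proves the claim.

(2) Put $L=R+B$ and $P'=2P+\mu-2B-R$. Consider the integer-valued polynomial
$$b(i)=\binom{i+P-L}{P-L}\binom{i-\mu+L}{R}\binom{i-\mu+B-1}{B-1}.$$
It has degree $P-1$ and vanishes at $-1,\dots,-(P-L)$. The generating function of $b(i-P+L)$, $i\geq0$, therefore has denominator $(1-\zeta)^P$ and a numerator of degree less than $P$ that is divisible by $\zeta^{P-L}$. Hence
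$$\sum_{i\ge0}b(i)\zeta^i=\frac{q(\zeta)}{(1-\zeta)^P},\qquad q\in\mathbb Z[\zeta],\quad\deg q<L.$$

In the range $\mu-L\le i<\mu$, the last two factors of $b(i)$ force it to vanish except at $i=\mu-B$. There its value is
$$c=\pm\binom{\mu-B+P-L}{P-L}.$$
Kummer's theorem gives $v_2(c)\le\log(P+\mu)$.

Put $Q_1=u^Lq(Y/u)\in A[u]$. Then
$$Q_1\theta^{-P}=\sum_{i<\mu}b(i)Y^iu^{L-2P-i}\in u^{-P'}\bigl(cY^{\mu-B}+u^RA[u]\bigr).$$
By hypothesis,
$$Q(\theta)/\Theta(\theta)\in a\theta^{-P}+\theta^{L-P}A[u].$$
For every integer $j$ we have $\theta^j=u^{2j}(1-Y/u)^j\in u^{2j-\mu}A[u]$. Since $2(L-P)-\mu=R-P'$, the error term lies in $u^{R-P'}A[u]$. Multiplying by $Q_1$ proves the claim. ∎

## 4. Proof of Theorem 2

Fix integers $s,t_1,\dots,t_r\ge0$, and put
$$n_0=\sum_j2^{t_j},\qquad n=2^sn_0,\qquad t=\max_jt_j,\qquad k=s+\sum_jt_j,\qquad h=k+1.$$
Set $\Lambda=1$ if $r=1$, and $\Lambda=2^{k-s}$ otherwise. Define
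$$\kappa=h+(k-s)(t+\lceil\log d\rceil),\qquad B=2\Lambda\kappa+1.$$

**Proposition 8.** $\ \operatorname{sep}(n,d)\ge(2n-2^sr)d-4(t+3)Bn.$

*Proof.* Put
$$m=\lfloor d/2\rfloor,\qquad\mu=m-k,\qquad\mu'=\mu-(t+2)B.$$
Since $B>2k+1$,
$$2\mu'\ge d-(2t+5)B.\tag{3}$$
If $\mu'<0$, the asserted bound is negative. So assume $\mu'\ge0$. Let $N=\operatorname{sep}(n,d)$ and $M=\lceil N/2\rceil$.

**Step 1: representations.** Let $\Gamma=(\mathbb Z/2)^k$ have basic characters $\chi_1,\dots,\chi_k$. Let $G=\Gamma\times\mathbb Z/2$, with $\chi_0$ the sign character of the last factor.

Divide $\{1,\dots,k\}$ into a *trunk* $I_0=\{1,\dots,s\}$ and *branches* $I_1,\dots,I_r$ of sizes $t_1,\dots,t_r$. Write $l\prec i$ if $l<i$ and either $l$ is in the trunk or $l,i$ are in the same branch. Put
$$U_i=\langle\chi_l:l\prec i\rangle,\qquad H_j=\langle\chi_l:l\in I_0\cup I_j\rangle.$$

For $1\le i\le k$, let $V_i$ be the space of complex functions on $\Gamma$ spanned by the characters in $\chi_iU_i$. The predecessors of $i$ form a chain, so the nontrivial characters in $U_i$ span $\bigoplus_{l\prec i}V_l$.

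The $\Gamma$-set
$$\Omega=\bigsqcup_{j=1}^r\Omega_j,\qquad\Omega_j=\Gamma/H_j^\perp,$$
has $n$ elements. Put $V_0=\chi_0\otimes\mathbb C^\Omega$.

**Step 2: an equivariant map.** We identify $\mathbb C^m$ with a subspace of $\mathbb R^d$. A point of $S(V_i^m)$, $i\ge1$, is a function $z_i:\Gamma\to\mathbb C^m$ for which $|z_i|^2$ has mean one. Since characters are real, $|z_i|^2$ lies in the span of $U_i$. Therefore
$$|z_i|^2-1\in\bigoplus_{l\prec i}V_l.$$
A point of $S(V_0^m)$ is a function $v:\Omega\to\mathbb C^m$ with $\sum_\omega|v(\omega)|^2=1$.

Fix a unit vector $\xi\in\mathbb C^m$. Define $p_z:\Omega\to\mathbb C^m$ by
$$p_z(\omega)=2j\xi+\sum_{i\in I_0\cup I_j}3^{-i}z_i(\omega)\qquad(\omega\in\Omega_j).$$
Let $a_\pm(z,v)\in X_{n,d}$ be the multiset of values of $p_z\pm3^{-k-1}v$.

Suppose $|z_i|\equiv1$ for all $i$. We claim that the $n$ values of $p_z$ are more than $3^{-k}$ apart. For points of different $\Omega_j$, this follows from $\sum_i3^{-i}<1/2$. For distinct $\omega,\omega'\in\Omega_j$, take the least $i\in I_0\cup I_j$ with $\chi_i(\omega)\ne\chi_i(\omega')$. The earlier summands agree at $\omega$ and $\omega'$, and $z_i(\omega')=-z_i(\omega)$. Hence
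$$|p_z(\omega)-p_z(\omega')|\ge2\cdot3^{-i}-2\sum_{i<l\le k}3^{-l}>3^{-i}.$$
This proves the claim. As $v\ne0$, it follows that $a_+(z,v)\ne a_-(z,v)$.

The pairs $(a_+,a_-)$ with all $|z_i|\equiv1$ thus form a compact subset of $\widetilde X_{n,d}$. Choose a continuous $f:X_{n,d}\to\mathbb R^N\subset\mathbb C^M$ separating them. Then
$$(v,z)\longmapsto\bigl(f(a_+)-f(a_-),\ |z_1|^2-1,\dots,|z_k|^2-1\bigr)$$
has no zero. The group $\Gamma$ only permutes the points of $a_\pm$, while the last factor of $G$ interchanges $a_+$ and $a_-$. We obtain a $G$-map
$$\prod_{i=0}^kS(V_i^m)\longrightarrow\Bigl(\chi_0^{\oplus M}\oplus\bigoplus_{i=1}^kV_i^{\oplus k}\Bigr)\setminus\{0\}.\tag{4}$$

**Step 3: Euler classes.** In $D$, put $w=x_0$ and $w_U=\operatorname{Nm}_U(\chi_0)$. We have $e(V_i)=\operatorname{Nm}_{U_i}(\chi_i)$ for $i\ge1$. By Lemma 5(3), there is a unit multiple $y_i$ of $e(V_i)$ such that
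$$w_{\langle U_i,\chi_i\rangle}=w_{U_i}(w_{U_i}-y_i).\tag{5}$$
Put $e_0=e(V_0)=\prod_{j=1}^rw_{H_j}$.

Order the monomials of $\operatorname{gr}D$ lexicographically, with $x_k>\dots>x_0$. The initial forms of $w,y_1,\dots,y_k$ have leading monomials
$$x_0,\ x_1^{|U_1|},\ \dots,\ x_k^{|U_k|}.\tag{6}$$
So $w,y_1,\dots,y_k$ is a system of parameters. By (5), $e_0\equiv w^n$ modulo the $y_i$. Hence $e_0,y_1,\dots,y_k$ is also a system of parameters.

Proposition 6, applied to (4), gives
$$2^hw^M(y_1\cdots y_k)^k\in(e_0^m,y_1^m,\dots,y_k^m).$$
Systems of parameters in $D$ are regular sequences, so we may cancel the powers of the $y_i$. This yields
$$2^hw^M\in(e_0^\mu,y_1^\mu,\dots,y_k^\mu).\tag{7}$$

**Step 4: a nonmembership.** We claim that
$$2^\kappa\notin(w^B,y_1^B,\dots,y_k^B).\tag{8}$$
By (6), the initial forms of these generators have pairwise coprime leading monomials. They are therefore a Gröbner basis and a regular sequence. Being a regular sequence, they generate the ideal of all initial forms of elements of $(w^B,y_1^B,\dots,y_k^B)$.

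By Lemma 5(1), the initial form of $2^\kappa$ has leading monomial $\prod_{i=0}^kx_i^{2^i\kappa}$. We have $\kappa<B$. For $i\ge1$ we have $2^{i-1}\le\Lambda|U_i|$, so $2^i\kappa<B|U_i|$. This monomial is thus not divisible by the $B$-th power of any monomial in (6). That proves (8).

**Step 5: applying Lemma 7.** Put $\theta_i=u(u-Y_i)$. For a branch $I_j=\{i_1<\dots<i_{t_j}\}$, let
$$\Theta_j=u^\mu\circ\theta_{i_{t_j}}\circ\dots\circ\theta_{i_1},$$
and let
$$\Theta=(\Theta_1\cdots\Theta_r)\circ\theta_s\circ\dots\circ\theta_1.$$
Put $\bar D=D/(y_1^\mu,\dots,y_k^\mu)$. By (5), the homomorphism $A[u]\to\bar D$ given by $Y_i\mapsto y_i$ and $u\mapsto w$ sends $\Theta$ to $e_0^\mu$.

On branch $j$, start from $u^\mu\rightsquigarrow(1,\mu,(t_j+1)B)$. Apply Lemma 7(2) successively with $R=t_jB,\dots,2B,B$. After each application, decrease the new pole order to $2P+\mu'$.

The hypotheses hold because $\mu'\ge0$. Each input $P$ satisfies $\mu\le P\le(2^t-1)\mu$, so each integer introduced has valuation at most $t+\log d$. The final pole order is at least $(2^{t_j+1}-1)\mu'$.

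Multiplying over the branches gives pole order $(2n_0-r)\mu'$. Now apply Lemma 7(1) once for each index in the trunk. We obtain
$$\Theta\rightsquigarrow(a,P_*,B),$$
where
$$a=c\prod_{i=1}^kY_i^{\mu-B},\qquad v_2(c)\le\kappa-h,\qquad P_*-B=2^s\bigl((2n_0-r)\mu'-B\bigr).$$
Clearing denominators and mapping to $\bar D$ gives
$$Q\,w^{P_*}=e_0^\mu(\bar a+w^BT)\tag{9}$$
for some $Q,T\in\bar D$, where $\bar a$ is the image of $a$.

**Step 6: conclusion.** Suppose $M\le P_*-B$. By (7), we have $2^hw^M=e_0^\mu T'$ for some $T'\in\bar D$. Multiply (9) by $2^h$ and cancel $e_0^\mu$, which is a nonzerodivisor in $\bar D$. This gives
$$2^h(\bar a+w^BT)=QT'w^{P_*-M}\in w^B\bar D.$$
Odd integers are units in $D$. Hence
$$2^\kappa\prod_iy_i^{\mu-B}\in(w^B,y_1^\mu,\dots,y_k^\mu).$$
Cancelling the powers of the $y_i$ contradicts (8).

Therefore $M>P_*-B$. Using (3), we get
$$N\ge2M-1>(2n-2^sr)\,2\mu'-2^{s+1}B\ge(2n-2^sr)d-4(t+3)Bn.\qquad∎$$

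*Proof of Theorem 2.* For (3), take $s=0$ and use the binary expansion of $n$. Then $r=\alpha(n)$ and $B=O_n(\log d)$.

For (2), the same choice has $r=1$, $t=\log n$ and $B=O(\log n\log(nd))$. Combine Proposition 8 with $\operatorname{emb}(n,d)\le(2n-1)d+1$.

For (1), fix $t\ge1$ with $(t+3)2^{-t}\le\varepsilon/2$. The cases $n<2^t$ are absorbed by the term $C_\varepsilon d$. For $n\ge2^t$, choose $s$ such that $n_0=\lfloor n/2^s\rfloor$ lies in $[2^t,2^{t+1})$. Apply Proposition 8 to $n'=2^sn_0\le n$, using the binary expansion of $n_0$. Then $r\le t+1$, so
$$2n'-2^sr\ge2n-2^s(t+3)\ge(2-\varepsilon/2)n.$$
Also $k-s\le t(t+1)/2$, so $B=O_\varepsilon(\log(nd))$. By monotonicity,
$$\operatorname{sep}(n,d)\ge(2-\varepsilon/2)nd-O_\varepsilon(n\log n+n\log d).$$
The term $O_\varepsilon(n\log d)$ is at most $\varepsilon nd/2+O_\varepsilon(n)$. ∎

## 5. The lower bounds in Theorem 3

In this section homology has coefficients in $\mathbb F_2$, and $d\ge3$ is fixed. The involution on $\widetilde X_{n,d}$ interchanges the two multisets.

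Call $(n,N)$ *attained* if there are

* a compact $(N-1)$-dimensional polyhedron $T$ with a free simplicial involution,
* equivariant maps $T\to\widetilde X_{n,d}$ and $\phi:T\to S^{N-1}$, and
* an invariant class $z\in H_{N-1}(T)$ with $\phi_*z\ne0$.

In this case $\operatorname{sep}(n,d)\ge N$. Indeed, the invariant top-dimensional cycle $z$ is the transfer of a cycle on the quotient of $T$. That cycle maps to the fundamental class of $\mathbb{RP}^{N-1}$. So the class $\omega$ of the double cover satisfies $\omega^{N-1}\ne0$, and there is no equivariant map $T\to S^{N-2}$. A map $f$ to $\mathbb R^{N-1}$ separating the image of $T$ would give one, by normalizing $f(a)-f(b)$.

**Lemma 9.**

1. *If $(n,N)$ and $(n',N')$ are attained, with $N,N'\ge2$, then so is $(n+n',N+N')$.*
2. *If $(n,N)$ is attained, $N\ge2$, $0\le i<d$, and $\binom{-N}{i}$ is odd, then $(2n,2N+i)$ is attained.*
3. *The pairs $(1,d)$ and $(2,d+\bar d+1)$ are attained.*

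*Proof.* (1) Use the join $T*T'$, the map $\phi*\phi'$ and the class $z*z'$. Suppose $x\in T$ and $x'\in T'$ map to $(a,b)$ and $(a',b')$. Send $\lambda x+\lambda'x'$, where $\lambda+\lambda'=1$, to
$$\bigl((\lambda a+\xi)\sqcup(\lambda'a'-\xi),\ (\lambda b+\xi)\sqcup(\lambda'b'-\xi)\bigr).$$
Here $\xi\in\mathbb R^d$ is long enough to keep the two clusters apart.

(2) Take $T'=T$ in this formula, and let $\xi$ range over a large sphere $S^i\subset\mathbb R^d$. The map descends to
$$T''=S^i\times_{\mathbb Z/2}(T*T),$$
where $\mathbb Z/2$ negates $\xi$ and swaps the join factors. The cycle $[S^i]\times(z*z)$ descends to an invariant cycle on $T''$.

The map induced by $\phi*\phi$ carries this cycle to the fundamental class of the sphere bundle $\Sigma$ of $\mathbb R^N\otimes(1\oplus H)$ over $\mathbb{RP}^i$. Here $H$ is the tautological line bundle. By dimension, $\Sigma$ has an equivariant map to $S^{2N+i-1}$. Its mod 2 degree is $\langle\omega^{2N+i-1},[\Sigma/\pm]\rangle$. By the projective bundle formula, this is the coefficient of $x^i$ in $(1+x)^{-N}$, which is odd.

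(3) For $(1,d)$, use the pairs $(\xi,-\xi)$ with $\xi\in S^{d-1}$.

For two points, put $q=\bar d/2$, so $2\le q\le d-1$. Let $T_0$ be the quotient of $S^q\times S^q$ by $(a,b)\sim(b,a)\sim(-a,-b)$. It has the free involution $(a,b)\mapsto(-a,b)$. The quotient map is a covering away from $a=\pm b$, a set of codimension $q\ge2$. So $T_0$ has a mod 2 fundamental cycle.

View $a,b$ as polynomials of degree at most $q$. Their normalized product defines an equivariant map $T_0\to S^{2q}$. A polynomial with $2q$ distinct real roots is a regular value, and it has $\frac12\binom{2q}{q}$ preimages. This number is odd because $q$ is a power of two.

The formula
$$(a,b)\mapsto(\{\pm(a+b)\},\{\pm(a-b)\})$$
maps $T_0$ equivariantly to pairs $(A,A')$ of distinct multisets with mean zero. Extend it to $T_0*S^{d-1}$ by $(\lambda A+\lambda'\xi,\lambda A'-\lambda'\xi)$. When $\lambda'>0$, these multisets have different means. This attains $(2,2q+1+d)$. ∎

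We now iterate Lemma 9(2), using $(1+x)^{\bar d}\equiv1\pmod{2,x^{\bar d}}$.

Suppose $d<\bar d$, and put $i=\bar d-d-1$. If $N\equiv-i\pmod{\bar d}$, then $\binom{-N}{i}$ is odd and $2N+i\equiv-i\pmod{\bar d}$. Starting from $(2,2\bar d-i)$, we attain $(2^l,2^l\bar d-i)$ for every $l\ge1$. For $l=0$ we attain $(1,\bar d-i-1)$.

Suppose $d=\bar d$, and put $i=d-1$. Starting from $(2,3d-i)$, the same argument attains $(2^l,\frac32d\,2^l-i)$ for every $l\ge1$. For $l=0$ we have $d\ge\frac32d-i$.

In both cases, apply Lemma 9(1) to the binary expansion of $n$. This proves the lower bounds. ∎

## 6. The upper bound in Theorem 3

Put $N=2nd-n-d+1$. We use the Haefliger–Weber theorem [We, Sk]. It states that a compact $l$-dimensional polyhedron embeds in $\mathbb R^N$ if $2N\ge3(l+1)$ and its space of ordered pairs of distinct points has an equivariant map to $S^{N-1}$.

The polyhedron $([0,1]^d)^n/S_n$ has dimension $nd$ and contains a copy of $X_{n,d}$. The inequality $2N\ge3(nd+1)$ is equivalent to $(n-2)(d-2)\ge5$. It therefore suffices to construct an equivariant map $\widetilde X_{n,d}\to\mathbb R^N\setminus\{0\}$.

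Let $\pi_i$ be projection to the first $i$ coordinates. For $(a,b)\in\widetilde X_{n,d}$, define

* $j$, the least index with $\pi_ja\ne\pi_jb$ as multisets;
* $r_i$ for $1\le i<j$, the number of distinct points of $\pi_ia=\pi_ib$;
* $q\in\{0,\dots,n-1\}$, the number of common points of $\pi_ja$ and $\pi_jb$, counted with multiplicity.

Put
$$\iota(a,b)=\sum_{1\le i<j}(2n-r_i)+q+1\in\{1,\dots,N\}.$$
Cancel the common points of $\pi_ja$ and $\pi_jb$. Let $\sigma(a,b)$ be $+1$ if the lexicographically least remaining point comes from $a$, and $-1$ otherwise. Then $\iota$ is symmetric and $\sigma$ is antisymmetric.

**Claim.** For every $c$, the sets $Z_c^\pm=\{\iota>c\}\cup\{\iota=c,\ \sigma=\pm1\}$ are closed in $\widetilde X_{n,d}$.

Take a sequence $(a_\nu,b_\nu)\to(a,b)$. Pass to a subsequence and label the points so that they converge individually and all coincidences among their projections are independent of $\nu$. Denote the data of the sequence by $j',r_i',q',\iota'$.

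Equalities persist in the limit, so $j'\le j$ and $r_i'\ge r_i$ for $i<j'$. If $j'<j$, then $q'+1\le n\le2n-r_{j'}$, so $\iota'<\iota$. If $j'=j$, then $q'\le q$. Hence $\iota'\le\iota$ in all cases, with equality only if all the data agree.

Suppose they agree. Since $q'=q$, the uncancelled points converge to the uncancelled points of the limit. Suppose two of these limits first differ in coordinate $i$. Their approximants agree in the first $i-1$ coordinates: this is vacuous for $i=1$, and otherwise follows from $r'_{i-1}=r_{i-1}$. So the approximants are eventually in the same lexicographic order as their limits. It follows that $\sigma(a_\nu,b_\nu)=\sigma(a,b)$ for large $\nu$. This proves the claim.

Choose an invariant metric bounded by one, with distance one to the empty set. The functions
$$g_c(x)=\operatorname{dist}(x,Z_c^-)-\operatorname{dist}(x,Z_c^+),\qquad1\le c\le N,$$
are continuous and antisymmetric. Also $g_c(x)\ne0$ when $\iota(x)=c$. Thus $(g_1,\dots,g_N)$ is the required map. ∎

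## 7. Proof of Theorem 4

The case $n=1$ is the dimension bound, so assume $n\ge2$. Let $V=(K^d)^n$. If $f_1,\dots,f_N$ separate orbits, then the $N$ polynomials $f_i(a)-f_i(b)$ cut out the subspace arrangement
$$\mathcal S=\bigcup_{\sigma\in S_n}\{(a,\sigma a):a\in V\}\subset V\times V.$$
By the Nullstellensatz and the Čech complex, the local cohomology $H^q_{I(\mathcal S)}(K[V\times V])$ vanishes for $q>N$.

We use the formula of Àlvarez Montaner, García López and Zarzuela [AGZ, Corollary 1.3], as stated in [DJ, §3]. Let $\mathcal P$ be the intersection poset of the arrangement, ordered by inclusion. The formula shows that this local cohomology is nonzero whenever
$$\widetilde H_{\operatorname{codim}p-q-1}(\mathcal P_{>p};K)\ne0\quad\text{for some }p\in\mathcal P.$$

The elements of $\mathcal P$ are the spaces $\{(a,\sigma a):a\in V^H\}$, where $H$ is the Young subgroup of a set partition of $\{1,\dots,n\}$. They correspond bijectively to the cosets $\sigma H$. The least element $p$ corresponds to $S_n$ and has codimension $(2n-1)d$.

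The order complex of $\mathcal P_{>p}$ has dimension $n-2$. The cosets of the proper subgroups generated by adjacent transpositions form the face poset of the Coxeter complex, which is an $(n-2)$-sphere. Its fundamental cycle is a nonzero top-dimensional cycle in the order complex of $\mathcal P_{>p}$, so it is not a boundary. Therefore $\widetilde H_{n-2}(\mathcal P_{>p};K)\ne0$, and
$$N\ge(2n-1)d-(n-2)-1=2nd-n-d+1.\qquad∎$$

## 8. Deep Sets

It remains to prove the second inequality in (1). We use one extra point as a label, as in [SNS].

Let $N<\operatorname{sep}(n,d)$. There is a compact $Z\subset\widetilde X_{n,d}$ such that every continuous map $X_{n,d}\to\mathbb R^N$ identifies some pair in $Z$. After an affine change of coordinates, all points occurring in $Z$ lie in $C=[0,\frac12]^d$.

Cover $Z$ by finitely many products $A_l\times B_l$, where $A_l$ and $B_l$ are disjoint compact subsets of $C^n/S_n$. Choose distinct points $\xi_l\in[0,1]^d\setminus C$. The compact sets
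$$\bigcup_l\{a\sqcup\{\xi_l\}:a\in A_l\},\qquad\bigcup_l\{b\sqcup\{\xi_l\}:b\in B_l\}$$
are disjoint. So some continuous symmetric function $g$ of $n+1$ points equals $0$ on the first and $1$ on the second.

Let $\phi:[0,1]^d\to\mathbb R^N$ be continuous, and extend it continuously to $\mathbb R^d$. The map $a\mapsto\sum_{x\in a}\phi(x)$ identifies some pair $(a,b)\in Z$, say with $(a,b)\in A_l\times B_l$. The sums still agree after adjoining $\xi_l$. Hence every function $\rho(\sum_i\phi(a_i))$ has uniform distance at least $1/2$ from $g$. Thus $\operatorname{lat}(n+1,d)>N$. This proves (1) and completes the proof of Theorem 1. ∎
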